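\documentclass[a4paper,USenglish,cleveref]{lipics-v2019}
\usepackage{booktabs,amsmath,amssymb,tikz}

\newcommand{\Inner}{\mathtt{Inner}}
\newcommand{\Outer}{\mathtt{Outer}}
\newcommand{\Left}{\mathtt{Left}}
\newcommand{\Mid}{\mathtt{Mid}}
\newcommand{\Right}{\mathtt{Right}}
\newcommand{\Spare}{\mathtt{Spare}}

\title{A Short Inapproximability Proof for Scheduling with Interval Restrictions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Scheduling algorithms}
\keywords{Scheduling, Restricted Assignment, Inapproximability}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
In scheduling with interval restrictions, the machines are arranged in a line,
every job has a size and an interval of machines on which it may run, and the
largest machine load is to be minimized. Maack and Jansen proved that this
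problem has no polynomial time approximation scheme (PTAS) unless P$=$NP.
Maack, Pukrop and Rodriguez Rasmussen later ruled out all rates below $9/8$.
Both proofs start from a specially prepared satisfiability problem and use
gadgets that sort its truth values.

We give a short proof by a direct reduction from vertex cover. It involves no
sorting and uses only the job sizes $1$, $2$, $3$ and $4$. The reduction also
raises the lower bound to $5/4$. This bound carries over to scheduling with two
resource restrictions, and for the Santa Claus versions of both problems we
obtain $4/3$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

An instance of the restricted assignment problem has machines $\mathcal M$ and
jobs $\mathcal J$, where job $j$ comes with a size $p_j$ and a set
$\mathcal M(j)\subseteq\mathcal M$ of eligible machines. A schedule puts every
job on one of its eligible machines. The load of a machine is the total size of
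its jobs, and we look for a schedule whose largest load, the makespan, is as
small as possible. Lenstra, Shmoys and Tardos~\cite{LST90} gave a
$2$-approximation and proved that rates below $3/2$ are impossible unless
P$=$NP. Their lower bound need not survive when the sets $\mathcal M(j)$ have
additional structure, and several structured cases do have a PTAS.

\subparagraph{Interval Restrictions.}

In the case of interval restrictions (RAI), the machines are linearly ordered
and every set $\mathcal M(j)$ is an interval of this order. The main theorem of
Maack and Jansen~\cite{MJ20} states that RAI has no PTAS unless P$=$NP. We give
a new proof, which yields the following stronger statement.

\begin{theorem}\label{thm:rai}
It is NP-hard to decide whether an RAI instance with job sizes in $\{1,2,3,4\}$
has a schedule with makespan at most $4$. Hence, unless P$=$NP, RAI has no
approximation algorithm with rate less than $5/4$, and in particular no PTAS.
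\end{theorem}

We know of two earlier proofs that RAI has no PTAS. The original
one~\cite{MJ20} first establishes the hardness of a tailored variant of 3-SAT.
It then moves a truth value for each occurrence of a variable along the line of
machines, sorting these values into the order of the clauses on the way. This
takes truth assignment, gateway, bridge and clause machines, private loads on
all of them, and a target makespan with ten digits. Maack, Pukrop and Rodriguez
Rasmussen~\cite{MPR22} start from the same variant of 3-SAT. They replace the
sorting process by one modeled on bubble sort, which is locally simpler and
gives the bound $9/8$.

The reduction below never reorders anything. It repeats one block of machines,
which selects $k$ vertices of a graph and checks that they cover one edge. We
do not force consecutive blocks to select the same set. Instead, one pair of
inequalities shows that the sum of the selected vertex numbers grows whenever
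the set changes. There can thus be only few changes, and it suffices to check
all edges many times.

\subparagraph{Resource Restrictions.}

In the problem RAR$(R)$, each machine has a capacity vector and each job a
demand vector in $\mathbb R^R$. A machine is eligible for a job if its capacity
is at least the demand in every coordinate. For two resources, rates below
$48/47$ were excluded in~\cite{MJ20} and rates below $8/7$ in~\cite{MPR22}. As
RAI is a special case of RAR$(2)$, we get:

\begin{corollary}\label{cor:rar}
Unless P$=$NP, RAR$(2)$ has no approximation algorithm with rate less than $5/4$.
\end{corollary}

\subparagraph{Santa Claus.}

The Santa Claus version of each problem asks for a schedule whose smallest load
is as large as possible. The same reduction applies after adding some unit jobs.

\begin{corollary}\label{cor:santa}
Unless P$=$NP, the Santa Claus versions of RAI and RAR$(2)$ have no
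approximation algorithm with rate less than $4/3$.
\end{corollary}

\subparagraph{Paper structure.}

After some remarks on related work and notation, we prove \cref{thm:rai} in
\cref{sec:interval}. The two corollaries are derived in \cref{sec:resource},
and \cref{sec:conclusion} states open questions.

\subparagraph{Further Related Work.}

RAI has a PTAS if all intervals start at the first machine~\cite{OLL08} and,
more generally, if any two intervals are nested or disjoint~\cite{EL11,MSW10}.
For arbitrary intervals, a $(2-1/24)$-approximation is given in~\cite{MPR22}.
Rates below $3/2$ are excluded for four resources in~\cite{MJ20} and for three
in~\cite{MPR22}; we do not revisit these two results.

Three ingredients of our reduction come from earlier work. Passing information
through nested intervals between groups of machines in opposite orders is the
idea behind the bridges and highways of~\cite{MJ20}. Large jobs that select
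machines by blocking the others appear in~\cite{LST90}, and Chakrabarty, Khanna
and Li~\cite{CKL15} use them to encode vertex cover with unstructured
eligibility sets. Finally, we take from Lokshtanov, Marx and
Saurabh~\cite{LMS18} the device of checking the constraints one after another
and repeating the list until a solution that can drift in only one direction
must stand still for a whole pass.

\subparagraph{Preliminaries.}

We write $[n]=\{1,\dots,n\}$, and $w(X)=\sum_{x\in X}x$ for $X\subseteq[n]$. An
approximation algorithm with rate $\alpha$ runs in polynomial time and returns
a value of at most $\alpha\cdot\mathrm{OPT}$ when minimizing, or at least
$\mathrm{OPT}/\alpha$ when maximizing. A PTAS provides rate $1+\varepsilon$ for
every fixed $\varepsilon>0$.

The only external result we use is the NP-hardness of vertex
cover~\cite{Karp72}: given a graph and an integer $k$ between $0$ and the
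number of vertices, decide whether some set of at most $k$ vertices meets every
edge.

\section{Interval Restrictions}\label{sec:interval}

This section contains the complete proof of \cref{thm:rai}.

\subparagraph{Starting Point.}

Take a vertex cover instance, add two disjoint edges on four new vertices, and
increase $k$ by $2$. This does not change the answer. Call the resulting graph
$G=([n],E)$, where the vertices are numbered such that $1$ and $n$ lie on
different new edges. Then $2\le k\le n$, and a yes-instance has a vertex cover
of size exactly $k$ that contains $1$ and $n$.

Write down the list of all edges $n^2$ times, and call each copy of the list a
\emph{round}. This gives a sequence $e_1,\dots,e_L$ with $L=n^2|E|$. Let
$e_i=\{u_i,v_i\}$ with $u_i<v_i$.

\subparagraph{Reduction.}

For each $i\in[L]$ there is a \emph{block} of $2n$ machines, in the order
\[
A_{i,1},\ A_{i,2},\ \dots,\ A_{i,n},\quad B_{i,n},\ \dots,\ B_{i,2},\ B_{i,1}.
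\]
The blocks follow each other by increasing $i$. We denote the two halves of
block $i$ by $A_i$ and $B_i$, and say that $A_{i,x}$ and $B_{i,x}$ have
\emph{label} $x$. The jobs are listed in \cref{tab:jobs}. The instance can
clearly be built in polynomial time, and \cref{app:example} shows an example of
a scheduled block.

\begin{table}[ht]
\centering
\caption{The jobs for index $i\in[L]$. Outer links exist only for $i<L$.}
\label{tab:jobs}
\begin{tabular}{llcll}
\toprule
Type & Jobs & Size & First machine & Last machine\\
\midrule
Blockers & $k-2$ copies & $4$ & $A_{i,1}$ & $A_{i,n}$\\
         & $n-k$ copies & $4$ & $B_{i,n}$ & $B_{i,1}$\\
\midrule
Links & $\Inner_{i,x}$ for $x\in[n]$ & $3$ & $A_{i,x}$ & $B_{i,x}$\\
      & $\Outer_{i,x}$ for $x\in[n]$ & $1$ & $B_{i,x}$ & $A_{i+1,x}$\\
\midrule
Test jobs & $\Left_i$  & $2$ & $A_{i,1}$   & $A_{i,u_i}$\\
          & $\Mid_i$   & $2$ & $A_{i,u_i}$ & $A_{i,v_i}$\\
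          & $\Right_i$ & $2$ & $A_{i,v_i}$ & $A_{i,n}$\\
          & $\Spare_i$ & $2$ & $A_{i,1}$   & $A_{i,n}$\\
\bottomrule
\end{tabular}
\end{table}

Since the labels alternately rise and fall (see \cref{fig:links}),
\begin{itemize}
\item $\Inner_{i,x}$ is eligible exactly on the machines of $A_i\cup B_i$ with
label at least $x$, and
\item $\Outer_{i,x}$ is eligible exactly on the machines of $B_i\cup A_{i+1}$
with label at most $x$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.3cm,font=\small]
\foreach \x in {1,...,4}{
  \node at (\x,0) {$A_{i,\x}$};
  \node at (9-\x,0) {$B_{i,\x}$};
  \node at (8+\x,0) {$A_{i+1,\x}$};
  \draw[thick,|-|] (\x,5.5-\x) -- (9-\x,5.5-\x);
  \draw[thick,|-|] (9-\x,-0.5-\x) -- (8+\x,-0.5-\x);
}
\node at (10.3,3) {inner links (size $3$)};
\node at (2.7,-3) {outer links (size $1$)};
\end{tikzpicture}
\caption{The intervals of the links with index $i$, drawn for $n=4$.}
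\label{fig:links}
\end{figure}

For the next three claims, fix a schedule with makespan at most $4$. Call a
machine \emph{open} if it holds an inner link, and \emph{closed} otherwise.

\begin{claim}\label{cl:structure}
In each block $i$, every open machine holds exactly one inner link, and every
closed machine holds either one blocker or two test jobs and nothing else.
Exactly $k$ machines of $A_i$ and $n-k$ machines of $B_i$ are closed.
\end{claim}
\begin{claimproof}
Block $i$ has to process $n-2$ blockers and $n$ inner links. None of these jobs
can share its machine with another job of size at least $2$. So they occupy
$2n-2$ machines, and the four test jobs fill the two remaining ones. These two
lie in $A_i$, as do $k-2$ of the blockers. The other $n-k$ blockers lie in $B_i$.
\end{claimproof}

Let $S_i$ be the set of labels of the closed machines in $A_i$. Then $|S_i|=k$.

\begin{claim}\label{cl:test}
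For each $i\in[L]$, the set $S_i$ meets the edge $e_i$.
\end{claim}
\begin{claimproof}
The four test jobs occupy two machines. Since $\Left_i$ and $\Right_i$ have
disjoint intervals, $\Mid_i$ shares its machine with one of them. This machine
is closed, and it can only be $A_{i,u_i}$ or $A_{i,v_i}$.
\end{claimproof}

\begin{claim}\label{cl:drift}
For each $i<L$, we have $w(S_i)\le w(S_{i+1})$, with equality only if
$S_i=S_{i+1}$.
\end{claim}
\begin{claimproof}
Let $Y$ be the set of labels of the open machines in $B_i$, so $|Y|=k$. The $n$
jobs $\Inner_{i,x}$ lie on the $n$ open machines of $A_i\cup B_i$, one on each.
Likewise, the $n$ jobs $\Outer_{i,x}$ lie on the $k+(n-k)=n$ open machines of
$B_i\cup A_{i+1}$, one on each, because an open machine has room for only one
of them and a closed machine for none.

Now $\Inner_{i,x}$ is on a machine with label at least $x$, and $\Outer_{i,x}$
is on one with label at most $x$. Summing over $x$ gives
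\[
w([n]\setminus S_i)+w(Y)\ \ge\ w([n])\ \ge\ w(Y)+w([n]\setminus S_{i+1}),
\]
that is, $w(S_i)\le w(Y)\le w(S_{i+1})$.

If $w(S_i)=w(S_{i+1})$, both inequalities are tight, so for every $x$ both
links are on machines with label exactly $x$. For $x\in S_i$, this puts
$\Inner_{i,x}$ on $B_{i,x}$, and for $x\in S_{i+1}$, it puts $\Outer_{i,x}$ on
$B_{i,x}$. Hence $S_i\subseteq Y$ and $S_{i+1}\subseteq Y$. All three sets have
$k$ elements, so they coincide.
\end{claimproof}

\begin{lemma}\label{lem:main}
The constructed instance has a schedule with makespan at most $4$ if and only
if $G$ has a vertex cover of size at most $k$.
\end{lemma}
\begin{proof}
Suppose that there is such a schedule. The numbers $w(S_i)$ belong to $[n^2]$,
so by \cref{cl:drift} there are fewer than $n^2$ indices $i$ with
$S_i\ne S_{i+1}$. Therefore, in one of the $n^2$ rounds all sets $S_i$ are the
same. This set has size $k$, and it meets every edge by \cref{cl:test}.

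Conversely, let $S$ be a vertex cover with $|S|=k$ and $1,n\in S$. In each
block $i$, reserve the machines $A_{i,x}$ with $x\in S$ and $B_{i,x}$ with
$x\notin S$ for test jobs and blockers.
\begin{itemize}
\item If $u_i\in S$, put $\Left_i$ and $\Mid_i$ on $A_{i,u_i}$, and put
$\Right_i$ and $\Spare_i$ on $A_{i,n}$.
\item Otherwise $v_i\in S$. Put $\Mid_i$ and $\Right_i$ on $A_{i,v_i}$, and put
$\Left_i$ and $\Spare_i$ on $A_{i,1}$.
\end{itemize}
In both cases, two different reserved machines are used, as $1\le u_i<v_i\le n$.
The other $k-2$ reserved machines of $A_i$ and the $n-k$ reserved machines of
$B_i$ get one blocker each.

The interval of any link has an $A$-machine at one end and a $B$-machine with
the same label at the other. Exactly one of the two is unreserved, and we put
the link there. An unreserved machine thereby receives one inner link and at
most one outer link, so no load exceeds $4$.
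\end{proof}

\Cref{lem:main} proves the first statement of \cref{thm:rai}. On a
yes-instance, an algorithm with rate less than $5/4$ returns a makespan below
$5$, and thus at most $4$ since all sizes are integers. It would therefore
decide vertex cover in polynomial time. This proves \cref{thm:rai}.

\section{Resource Restrictions}\label{sec:resource}

Both corollaries follow by the transfer arguments of~\cite{MJ20}, which we
include for completeness.

\begin{proof}[Proof of \cref{cor:rar}]
Number the machines of an RAI instance $1,\dots,m$ from left to right. Give
machine $h$ the capacity $(h,m+1-h)$, and give a job with interval
$\{\ell,\dots,r\}$ the demand $(\ell,m+1-r)$. The capacity suffices exactly if
$\ell\le h\le r$. So every RAI instance is an RAR$(2)$ instance, and
\cref{thm:rai} applies.
\end{proof}

\begin{proof}[Proof of \cref{cor:santa}]
The instance of \cref{sec:interval} has $2nL$ machines, and its jobs have total
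size $L\,(4(n-2)+3n+8)+(L-1)n=8nL-n$. Add $n$ jobs of size $1$ that are
eligible everywhere, so that the average load becomes exactly $4$. A schedule
of the old jobs with makespan at most $4$ can be filled up with the new jobs
until every load is $4$. Conversely, if all loads are at least $4$, then all
are equal to $4$. By \cref{lem:main}, the Santa Claus optimum is thus $4$ for
yes-instances and at most $3$ for no-instances, and a rate below $4/3$ would
distinguish the two cases. The embedding in the previous proof extends this to
RAR$(2)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The hardness of approximating RAI follows from vertex cover by counting
machines and summing their labels. Unless P$=$NP, the best achievable rate now
lies between $5/4$ and the value $2-1/24$ from~\cite{MPR22}.

A concrete next question is whether it is NP-hard to decide if an RAI instance
with sizes in $\{1,2,3\}$ has makespan at most $3$. This would give the bound
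$4/3$. It would also be interesting to know whether the bound $3/2$ for general
restricted assignment already holds for intervals, or at least for two
resources.

\appendix

\section{Example for Section~\ref{sec:interval}}\label{app:example}

Let $n=5$, $k=3$ and $S=\{1,3,5\}$, and consider a block $i$ with $1<i<L$ that
checks the edge $e_i=\{2,3\}$. The proof of \cref{lem:main} schedules it as
follows, with load $4$ on every machine.

\begin{center}
\begin{tabular}{cll}
\toprule
Label $x$ & Jobs on $A_{i,x}$ & Jobs on $B_{i,x}$\\
\midrule
$1$ & $\Left_i$, $\Spare_i$            & $\Inner_{i,1}$, $\Outer_{i,1}$\\
$2$ & $\Inner_{i,2}$, $\Outer_{i-1,2}$ & blocker\\
$3$ & $\Mid_i$, $\Right_i$             & $\Inner_{i,3}$, $\Outer_{i,3}$\\
$4$ & $\Inner_{i,4}$, $\Outer_{i-1,4}$ & blocker\\
$5$ & blocker                          & $\Inner_{i,5}$, $\Outer_{i,5}$\\
\bottomrule
\end{tabular}
\end{center}

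\end{document}
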